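# Legendrian Hopf links without surgery diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Geiges–Onaran classification of Legendrian Hopf links in all contact structures on $S^3$. Their case-by-case surgery calculations are replaced by one homotopy lemma: giving a plane field a half-turn across a Heegaard torus changes its $d_3$-invariant by the product of two winding numbers. We also correct the count of links with twisting complement when both Thurston–Bennequin invariants equal $1$ or both equal $-1$.

## 1. Introduction

Contact structures are positive and cooriented, and contactomorphisms preserve coorientations. On $S^3$ there is one tight structure $\xi_{\rm st}$, and one overtwisted structure $\xi_d$ with $d_3=d$ for each $d\in\mathbb Z+\frac12$ [8, 9].

A *link* will mean an ordered, oriented, positive Hopf link $L=L_0\sqcup L_1$, together with a contact structure on $S^3$ for which it is Legendrian. Links are considered up to contactomorphism, that is, up to coarse equivalence. We write $t=(t_0,t_1)$ for the Thurston–Bennequin invariants and $r=(r_0,r_1)$ for the rotation numbers.

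A link or knot is *loose* if its complement is overtwisted, and *non-loose* otherwise. It is *exceptional* if it is non-loose and the ambient structure is overtwisted. The complement of a non-loose link has a *twisting* $p\ge0$, recalled below. The strongly exceptional links classified in [15] are the exceptional links of twisting zero; see also the remark in Section 6.

Put $I_n=\{-n,-n+2,\dots,n\}$.

**Theorem.**

**(A)** *A non-loose link of twisting zero is determined by $(t,r)$. Up to exchanging the components, the complete list is as follows. Coinciding values of $r$ are counted once.*

| row | $t$ | $r$ | structure |
|---|---|---|---|
| 1 | $t_0,t_1<0$ | $r_i\in I_{-t_i-1}$ | $\xi_{\rm st}$ |
| 2 | $t_0<0<t_1$, or $t_0=0$ | $\pm(1,t_1-1)+(j,0)$, $j\in I_{-t_0}$ | $\xi_{1/2}$ |
| 3 | $(1,1)$ | $(0,0)$ | $\xi_{1/2}$ |
| 4 | $t_0\ge2$, $t_1\ge1$ | $\pm(t_0+1,t_1+1)$ | $\xi_{-1/2}$ |
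| 5 | $t_0\ge3$, $t_1=1$ | $\pm(t_0-3,0)$ | $\xi_{3/2}$ |
| 6 | $t_0,t_1\ge2$ | $\pm(t_0-1,t_1-1)$, $\pm(t_0-1,3-t_1)$, $\pm(t_0-3,1-t_1)$ | $\xi_{3/2}$ |

**(B)** *For each $t\in\mathbb Z^2$ and $p\ge1$ there are exactly two non-loose links of twisting $p$. Put $m=m_0(t)+p$, where*
$$
m_0(t)=\begin{cases}0&\text{if } t_0,t_1<0,\\ 2&\text{if } t_0,t_1>0\text{ and }t\neq(1,1),\\ 1&\text{otherwise.}\end{cases}
$$
*The two links lie in $\xi_{-1/2}$ if $m$ is even and in $\xi_{1/2}$ if $m$ is odd. They have*
$$r=\pm\bigl(t_0+(-1)^m,\ 1+(-1)^mt_1\bigr).$$
*Thus $r$ distinguishes them unless $t=\pm(1,1)$ and $p$ is even.*

**(C)** *In an overtwisted structure, the component $L_i$ is exceptional if the link belongs to row 2 or 3 and $t_i\ge1$. Otherwise it is loose.*

**(D)** *Every link has $t_0+r_0$ and $t_1+r_1$ odd. For each such $(t,r)$ and each $d\in\mathbb Z+\frac12$, there is exactly one loose link in $\xi_d$ with these invariants.*

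This is Theorem 1.2 of Geiges and Onaran [15], with the two corrections explained below. The parts correspond as follows.

- Row 1 is their (a), with $t_0t_1$ links.
- Row 2 is (b1), (b2) and (d), with $2|t_0-1|$, $|t_0-2|$ and $2$ links respectively.
- Row 3 is (c1).
- Rows 4–6 are (c2)–(c4). They give $2,3,4,4,6,8$ links for $t=(2,1)$, $(3,1)$, $(\ge4,1)$, $(2,2)$, $(\ge3,2)$, $(\ge3,\ge3)$ respectively.
- Parts (B) and (D) are (e) and (f).

### Two corrections

We refer to the arXiv version of [15]. The range of $r_0$ printed in (b1) has the wrong parity and must be shifted by $\pm1$. Row 2 agrees with the table of invariants in [15].

Part (e) asserts that for $t=\pm(1,1)$ there is only one link of each positive twisting. In fact there are two. For odd $p$ their rotation numbers differ, and for even $p$ we distinguish them by stabilisation. The two links differ only by coorientation, so they become equal if coorientations are forgotten. But this is so for every $t$.

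### Earlier proofs and what is new

The tight case is due to Ding and Geiges [6]. Geiges and Onaran [15] bound the number of non-loose links using the Giroux–Honda classification on $T^2\times[0,1]$ [16, 18]. They attain the bound with families of contact surgery diagrams and with contact cuts [7, 19]. They identify the links by Kirby moves, compute the invariants from linking matrices, and decide which components are loose using the Eliashberg–Fraser classification of exceptional unknots [10]. The same method is applied to $L(p,1)$ in [5].

Chatterjee [3] enumerates non-loose Hopf links in lens spaces more directly, by the Farey-path method also used in [4, 13]. That work gives rotation numbers and Euler classes, but refers to surgery diagrams for $d_3$. On $S^3$, it is $d_3$ that identifies the ambient structure. General classifications of loose knots and links are in [11, 2].

The new step here is the computation of $d_3$ directly from the Farey path (Lemma 1 and Proposition 3). The same lemma handles the links with positive twisting. The case analysis reduces to one table of lattice paths.

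No surgery diagrams, Kirby moves, linking matrices or classification of unknots are needed. We quote the Giroux–Honda theorem in its usual Euler-class form, and we use no earlier result about Hopf links. The enumeration by paths and the obstruction theory for (D) are standard methods, which we carry out in full.

## 2. Notation and quoted results

Write the points of $S^3$ as $(\sqrt z\,e^{ix},\sqrt{1-z}\,e^{iy})$ with $z\in[0,1]$. The circles $K_0=\{z=0\}$ and $K_1=\{z=1\}$, oriented by $y$ and $x$, form a positive Hopf link $K$.

A *torus* always means one isotopic in $S^3\setminus K$ to a level set of $z$. The side containing $K_0$ is *below* it. We identify its first homology with $\mathbb Z^2$ using the $x$-circle $\mu_0=(1,0)$ and the $y$-circle $\mu_1=(0,1)$. Thus $\mu_i$ is a meridian of $K_i$ and a Seifert longitude of $K_{1-i}$.

A cooriented plane field on $S^3$ has an oriented trivialisation, unique up to homotopy. A nowhere zero section $X$ along a torus therefore has a winding homomorphism $\rho_X:\mathbb Z^2\to\mathbb Z$.

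### Plane fields

**(G)** (Gompf [17, §4].) The number $d_3\in\mathbb Z+\frac12$ is a homotopy invariant of cooriented plane fields on $S^3$, and $d_3(\xi_{\rm st})=-\frac12$. It is independent of the coorientation, and changes sign under an orientation-reversing diffeomorphism. Modifying a plane field in a ball by $n\in\pi_3(S^2)=\mathbb Z$ changes $d_3$ by $n$, up to a universal sign.

**(E)** (Eliashberg [8]; see also [1, Theorem 1.2].) Fix a contact structure near a closed set $N\subset S^3$ with connected complement. Each homotopy class rel $N$ of plane fields extending it contains a contact structure that is overtwisted off $N$. This structure is unique up to isotopy rel $N$.

### Standard tori and neighbourhoods

The facts in this subsection are in [14, §2.5], [18, §§3–4.2] and [12].

A torus $T$ is *standard* if it is $\{h=0\}$ in a collar with coordinates $(\sigma,\tau,h)\in(\mathbb R/2\pi\mathbb Z)^2\times(-\varepsilon,\varepsilon)$ in which
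$$\xi=\ker(\cos\tau\,dh+\sin\tau\,d\sigma).\tag{1}$$
We may take $h$ to increase upwards. Such a torus is convex. Its two dividing curves are parallel to the two Legendrian *singular circles* $\{\sin\tau=0\}$, and we call their homology class the *class* of $T$. The section $\partial_\tau$ of $\xi$ is the *ruling field*, and we put $\rho_T=\rho_{\partial_\tau}$.

The characteristic foliation of a surface determines the contact structure near it. Hence contact manifolds with matching boundary foliations can be glued, and a torus on which a contact form restricts to $\sin\tau\,d\sigma$ is standard. The slope of the rulings can be changed by a small isotopy of $T$, without changing $\rho_T$. We do this without comment.

A Legendrian knot has a *standard neighbourhood* $S^1\times D^2\ni(\vartheta,\omega)$, with $\xi=\ker\operatorname{Re}(e^{i\vartheta}d\omega)$. Substituting $\omega=e^{h-i\sigma}$ and $\tau=\vartheta-\sigma$ gives (1). So the boundary is standard, its class is the contact longitude, and its ruling field is $\partial_\vartheta$. Conversely, a tight solid torus whose boundary is standard of longitudinal class is a standard neighbourhood of a Legendrian core.

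### Thickened tori

A *slab* is a contact $T^2\times[0,1]$ with standard lower boundary $T$ and standard upper boundary $T'$. Using any trivialisation of $\xi$ over the slab, put
$$e=\bigl(\rho_T(\mu_1)-\rho_{T'}(\mu_1),\ \ \rho_{T'}(\mu_0)-\rho_T(\mu_0)\bigr)\in\mathbb Z^2.\tag{2}$$
Up to a universal sign, this is the Poincaré dual of the relative Euler class. It changes sign with the coorientation.

We use the Giroux–Honda classification [16, 18] in Honda's form [18, §2.2, §§4.2–4.7, §5.2].

**(H1)** A tight slab has an *angle* $\beta\ge0$, through which the dividing direction turns clockwise from $T$ to $T'$. The angle is additive under cutting along standard tori. Every rational direction swept out is the direction of a standard torus in the slab. The *twisting* is $\lfloor\beta/\pi\rfloor$.

**(H2)** The structure $\ker(\sin\theta\,dx+\cos\theta\,dy)$ on $T^2\times\mathbb R$ is tight. Its level tori have leaves of direction $(\cos\theta,-\sin\theta)$. If two levels $\theta_0<\theta_1$ of rational direction are slightly perturbed to standard tori of those directions, the slab between them has angle $\theta_1-\theta_0$.

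Now fix $\beta$ and the boundary foliations, and consider tight slabs up to contactomorphisms fixing the boundary. Let $u,u'$ be the primitive classes of $T,T'$, with signs chosen so that turning $u$ clockwise through $\beta$ gives the direction of $u'$.

**(H3)** If $\beta=0$, there is one tight slab, and it has $e=0$. If $\beta\ge\pi$, there are at most two.

**(H4)** Suppose $0<\beta<\pi$. Let $u=v_0,\dots,v_k=u'$ be the *minimal path*, that is, the shortest clockwise Farey path. It is characterised by
$$\det(v_{i-1},v_i)=-1,\qquad v_{i-1}+v_{i+1}=c_iv_i\ \text{ with }c_i\ge2.\tag{3}$$
Its *steps* are $w_i=v_i-v_{i-1}$. There are exactly two tight slabs of angle less than $\pi$ from $v_{i-1}$ to $v_i$. They are called *basic slices*, and have $e=\epsilon_iw_i$ with $\epsilon_i=\pm1$. The tight slabs of angle $\beta$ are exactly the stacks $B_1\cup\dots\cup B_k$ of such basic slices, with arbitrary signs. They are determined by $e=\sum\epsilon_iw_i$.

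Finally, the stabilisations $S_\pm$ of a Legendrian knot change $(\mathrm{tb},\mathrm{rot})$ by $(-1,\pm1)$. They enlarge its exterior by a basic slice, and the two stabilisations give the two basic slices [12].

## 3. The half-turn lemma

Let $\xi$ be a cooriented plane field on $S^3$, and let $X$ be a nowhere zero section of $\xi$ on a collar of a torus. A *half-turn of $\xi$ about $X$* is a plane field $\xi'$ obtained as follows.

- Below the collar, $\xi'=\xi$.
- On the collar, $\xi'$ is $\xi$ rotated about $X$, in some metric. The angle of rotation $\phi$ depends only on the collar coordinate, and runs from $0$ to $\pi$ or from $0$ to $-\pi$.
- Above the collar, $\xi'$ is $\xi$ with the opposite coorientation.

Here is the basic example. For $m\in\mathbb Z$ let
$$\zeta_m=\ker(\sin\theta\,dx+\cos\theta\,dy),\qquad\theta=(m+\tfrac12)\pi z.$$
This is a smooth plane field on $S^3$, because $z\,dx$ and $(1-z)\,dy$ are smooth. For $m\ge0$ it is a positive contact structure.

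By linear interpolation, any smooth function $\theta(z)$ with the same end values gives a homotopic plane field. Together with Gray stability, this interpolation shows that $\zeta_0$ is isotopic to $\xi_{\rm st}=\ker(z\,dx+(1-z)\,dy)$. Adding to $\theta$ a smooth step of height $\pm\pi$ shows that $\zeta_{m\pm1}$ is homotopic to a half-turn of $\zeta_m$ about $\partial_z$.

The section $\partial_z$ is radial on small meridian discs of $K_0$ and $K_1$. The defining form equals $dy$ along $K_0$ and $(-1)^m dx$ along $K_1$. Hence, in $\zeta_m$,
$$\rho_{\partial_z}(\mu_0)=1,\qquad\rho_{\partial_z}(\mu_1)=(-1)^m.\tag{4}$$

**Lemma 1.** *If $\xi'$ is a half-turn of $\xi$ about $X$, then*
$$d_3(\xi')=d_3(\xi)+\rho_X(\mu_0)\,\rho_X(\mu_1).$$

*Proof.* Put $a=\rho_X(\mu_0)$ and $b=\rho_X(\mu_1)$. We may assume that the collar is a union of level tori and that $X$ has unit length. Choose a positive orthonormal trivialisation $TS^3=S^3\times(\mathbb C\oplus\mathbb R)$ in which $\xi=\mathbb C$. Then $X$ is an $S^1$-valued function, and the unit normal of $\xi'$ is $(-iX\sin\phi,\cos\phi)$.

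Homotope $X$ to $\pm ie^{i(ax+by)}$, and then $\phi$ to $\pm\pi z$, the sign being that of the half-turn. The normal becomes
$$g_{a,b}(x,y,z)=\bigl(e^{i(ax+by)}\sin\pi z,\ \cos\pi z\bigr).$$
This is $g_{1,1}$ composed with the self-map $(x,y,z)\mapsto(ax,by,z)$ of $S^3$, which has degree $ab$. So $[g_{a,b}]=ab\,[g_{1,1}]$ in $\pi_3(S^2)$, as in the classical Hopf construction. By (G),
$$d_3(\xi')-d_3(\xi)=c\,ab$$
for a universal constant $c$.

To find $c$, take $\xi=\zeta_0$ and $\xi'\simeq\zeta_{-1}$. Then $ab=1$ by (4). The reflection $x\mapsto-x$ takes $\zeta_0$ to $\zeta_{-1}$, so $d_3(\zeta_{-1})=\frac12$ by (G). Thus $c=1$. ∎

By (4) and induction,
$$d_3(\zeta_m)=-\tfrac12(-1)^m.\tag{5}$$

## 4. Links and their exteriors

Fix $t$. Choose a tubular neighbourhood $N=N_0\sqcup N_1$ of $K$, and a contact structure $\eta_t$ near $N$ making it a standard neighbourhood with Thurston–Bennequin invariants $t$. Framed tubular neighbourhoods are unique up to isotopy. So every link with these invariants is equivalent to $K$ in a contact structure extending $\eta_t$.

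The *exterior* $M=S^3\setminus\operatorname{Int}N$ is then a slab with fixed boundary foliations, of classes $\pm(t_0,1)$ and $\pm(1,t_1)$. Conversely, every such slab glues to $\eta_t$ to give a link. Slabs that are contactomorphic rel boundary give equivalent links.

The dilations $\omega\mapsto\lambda\omega$, $0<\lambda\le1$, extend to a contact isotopy of $S^3$ that shrinks $N$ towards the link. Hence any compact subset of the link complement can be moved into $M$. It follows that the link is non-loose exactly when $M$ is tight; the same argument applies to a single component. It also follows that any two exteriors of one link embed in each other. By (H1), the angle and twisting of $M$ are therefore invariants of a non-loose link.

The ruling field of $\partial N_i$ extends over $N_i$ as a nowhere zero section tangent to the core. So
$$\rho_{\partial N_i}(\mu_i)=0,\qquad\rho_{\partial N_i}(\mu_{1-i})=r_i,\qquad\text{and hence}\qquad e(M)=r.\tag{6}$$

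For an integer $m$, put
$$\theta_0=\tfrac\pi2+\arctan t_0,\qquad\theta_1=m\pi-\arctan t_1.$$
At these two values, $(\cos\theta,-\sin\theta)$ is a positive multiple of
$$u=-(t_0,1)\qquad\text{and}\qquad u'=(-1)^m(1,t_1)$$
respectively. Thus the angle of a non-loose link equals $\theta_1-\theta_0$ for a unique $m$, which we call its *index*.

The inequality $\theta_1\ge\theta_0$ reads $\arctan t_0+\arctan t_1\le(m-\frac12)\pi$. It holds exactly when $m\ge m_0(t)$. So a link of index $m$ has twisting $m-m_0(t)$. The index is unchanged by exchanging the components.

Write $\overline L$ for $L$ with the coorientation of the contact structure reversed. This operation negates $r$ and preserves $t$, $d_3$ and the index.

**Lemma 2.** *For each $t$ and each $m\ge m_0(t)$, there is a non-loose link $R(t,m)$ in $\zeta_m$ of index $m$, with*
$$r=u'-u=\bigl(t_0+(-1)^m,\ 1+(-1)^mt_1\bigr).$$

*Proof.* First, the open solid torus $\{\theta<\pi\}\setminus K_1$ is tight. Indeed, on a compact part of it, replacing $x$ by $x+ny$ with $n$ large makes the coefficient of $dy$ positive. The structure then reads $\ker(dy+\varrho^2dx)$ for a radial coordinate $\varrho$, and is covered by a subset of the standard $\mathbb R^3$. By symmetry, $\{\theta>(m-\frac12)\pi\}\setminus K_0$ is tight. These two solid tori contain the levels $\theta_0$ and $\theta_1$ respectively.

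Next we make these two levels standard. Near either one, choose linear coordinates $x',y'$ on the torus and a function $z'$ of $z$, vanishing on that level, such that $\zeta_m=\ker(dy'+z'dx')$. For small $\delta>0$, the embedding
$$(\sigma,\tau)\longmapsto(x',y',z')=\bigl(\sigma+\tfrac2\delta\cos\tau,\ \ \tau-\tfrac12\sin2\tau,\ \ \delta\sin\tau\bigr)$$
pulls this form back to $\delta\sin\tau\,d\sigma$. Its image is therefore a standard torus. The singular circles are leaves of the original level, and along them $\partial_\tau$ is a multiple of $\partial_z$. Call the resulting tori $T_0$ and $T_1$. If $\theta_0=\theta_1$, take two parallel copies in a collar (1).

The solid tori below $T_0$ and above $T_1$ are tight, with longitudinal boundary classes $(t_0,1)$ and $(1,t_1)$. So they are standard neighbourhoods of a link $R(t,m)$ with Thurston–Bennequin invariants $t$. By (H2), its exterior is tight, of angle $\theta_1-\theta_0$.

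Finally, evaluate the winding numbers on the singular circles. By (6) and (4),
$$r_0=\rho_{T_0}(t_0,1)=\rho_{\partial_z}(t_0,1)=t_0+(-1)^m,$$
$$r_1=\rho_{T_1}(1,t_1)=\rho_{\partial_z}(1,t_1)=1+(-1)^mt_1.\qquad∎$$

## 5. Twisting zero

Let $m=m_0(t)$, and let $w_i=(a_i,b_i)$, $1\le i\le k$, be the steps of the minimal path from $u$ to $u'$. If the angle is zero, put $k=0$.

**Proposition 3.** *For fixed $t$, non-loose links of twisting zero are determined by $r$. The values that occur are the sums $r=\sum\epsilon_iw_i$ with $\epsilon_i=\pm1$. The corresponding ambient structure has*
$$d_3=-\tfrac12(-1)^m+\sum_{i<j,\ \epsilon_i\neq\epsilon_j}b_ia_j.\tag{7}$$

*Proof.* The first two assertions follow from (H3), (H4) and (6).

For (7), write the exterior as a stack $B_1\cup\dots\cup B_k$ with signs $\epsilon_i$. Let $T$ be the torus between $B_l$ and $B_{l+1}$. By (2) and (6),
$$\rho_T(\mu_0)=\sum_{i\le l}\epsilon_ib_i,\qquad\rho_T(\mu_1)=\sum_{j>l}\epsilon_ja_j.$$
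On a thin collar of $T$ inside $B_{l+1}$, replace (1) by
$$\ker\bigl(\cos(\tau+\phi(h))\,dh+\sin(\tau+\phi(h))\,d\sigma\bigr),$$
where $\phi$ is a smooth step from $0$ to $\pi$. Above the collar, reverse the coorientation. We call this operation a *flip*; it is a version of Giroux's *retournement* [16].

On the collar, the new structure is the pullback of the oppositely cooriented old one under the shear $\tau\mapsto\tau+\phi(h)-\pi$. This shear preserves $\partial_\tau$ and is the identity at the top of the collar. So the new structure is contact, and it defines a link with the same $t$. Its exterior is again a stack of basic slices, with $\epsilon_{l+1},\dots,\epsilon_k$ negated.

A flip is also a half-turn about $\partial_\tau$. By Lemma 1, it changes $d_3$ by
$$\rho_T(\mu_0)\,\rho_T(\mu_1)=\sum_{i\le l<j}\epsilon_i\epsilon_j\,b_ia_j.$$
The sum in (7) equals $\sum_{i<j}\frac12(1-\epsilon_i\epsilon_j)\,b_ia_j$, so it changes by the same amount.

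A sequence of flips makes all the signs equal, so it suffices to check (7) in that case. Then $r=\pm(u'-u)$, and by uniqueness the link is $R(t,m)$ or $\overline{R(t,m)}$. For these links, (7) is (5). ∎

Here are the minimal paths. In each line, (3) is checked by inspection.

| $t$ | $m$ | path from $u$ to $u'$ | steps |
|---|---|---|---|
| $t_0,t_1<0$ | 0 | $(-t_0,-1),\dots,(1,-1),\dots,(1,t_1)$ | $-t_0-1$ copies of $(-1,0)$, then $-t_1-1$ copies of $(0,-1)$ |
| $t_0<0<t_1$, or $t_0=0$ | 1 | $(-t_0,-1),\dots,(0,-1),(-1,-t_1)$ | $-t_0$ copies of $(-1,0)$, then $(-1,1-t_1)$ |
| $(1,1)$ | 1 | $(-1,-1)$ | none |
| $(2,1)$ | 2 | $(-2,-1),(1,1)$ | $(3,2)$ |
| $t_0\ge3$, $t_1=1$ | 2 | $(-t_0,-1),(-1,0),(1,1)$ | $(t_0-1,1),\ (2,1)$ |
| $t_0,t_1\ge2$ | 2 | $(-t_0,-1),(-1,0),(0,1),(1,t_1)$ | $(t_0-1,1),\ (1,1),\ (1,t_1-1)$ |

The signed sums of the steps are exactly the values of $r$ listed in (A). We read off $d_3$ from (7).

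- In the first three lines, $b_ia_j=0$ whenever $i<j$. This gives rows 1, 2, 3, with $d_3=-\frac12,\frac12,\frac12$.
- In the last three lines, equal signs give row 4, with $d_3=-\frac12$.
- In the fifth line, $b_1a_2=2$. Unequal signs give row 5, with $d_3=\frac32$.
- In the last line, $b_ia_j=1$ for all $i<j$. Three signs that are not all equal contain exactly two unequal pairs. This gives row 6, with $d_3=\frac32$.

This proves (A), except for deciding which ambient structures with $d_3=-\frac12$ are tight. That is done in Section 7.

## 6. Positive twisting

Fix $t$ and $p\ge1$, and let $m=m_0(t)+p$. By (H3), there are at most two non-loose links of index $m$. Lemma 2 provides $R=R(t,m)$ and $\overline R$, with $r=\pm(u'-u)$ and with $d_3$ given by (5). If $u'\ne u$, they are distinct, and the list is complete.

The equality $u'=u$ means that $t=(s,s)$ with $s=\pm1$, and $(-1)^m=-s$. Equivalently, $t=\pm(1,1)$ and $p$ is even. We show that $R\ne\overline R$ in this case too.

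Let $S_\pm$ denote stabilisation of the component $L_0$. These operations are well defined on equivalence classes of links, and $S_+\overline R=\overline{S_-R}$. Put $t'=(s-1,s)$, a value for which the list is already complete.

*The link $S_+R$ is loose.* Suppose not. In the coordinate $\theta$, the structures $\zeta_{m-1}$ and $\zeta_m$ are given by the same formula. So the exterior of $S_+R(t,m-1)$ embeds in that of $S_+R$, and is tight. It contains the exterior of $R(t,m-1)$, so its twisting is at least $p-1\ge1$.

By Lemma 2, $S_+R(t,m-1)$ has $r=(2s+1,2)$. But the list for $t'$ contains only $r=\pm(2s-1,2)$ and $r=\pm(1,0)$. This is a contradiction.

*The link $S_-R$ is non-loose.* By construction, the exterior of $R(t',m)$ is that of $R$ with a basic slice added below, and it is tight. The exteriors of $S_\pm R$ are obtained by adding the two possible basic slices. So one of $S_\pm R$ is non-loose, and it must be $S_-R$.

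Thus $S_+R$ is loose while $S_+\overline R$ is not, and so $R\neq\overline R$. This proves (B), except that the ambient structure remains to be shown overtwisted.

**Remark.** The theorem can also be read in terms of Giroux's $\pi$-torsion along tori parallel to $\partial M$. An embedded layer as in (H2) of angle $n\pi$, $n\ge1$, extends slightly and so forces $\beta>n\pi$. Conversely, if $\beta>n\pi$, the link is $R$ or $\overline R$, and its exterior contains such a layer. So the torsion equals the twisting $p$, except that it is $p-1$ when $t=\pm(1,1)$ and $p\ge1$.

## 7. The components and the ambient structure

Let $L$ be a non-loose link of index $m$. By symmetry, it suffices to examine $L_1$.

**Case 1: $m\ge2$, or $m=1$ and $t_1\le0$.** This is exactly the condition $\theta_1\ge\pi$. Since $\theta_0<\pi$, (H1) gives a standard torus in $M$ of class $\mu_0$. A singular circle of this torus bounds a meridian disc of the solid torus below it. It is therefore a Legendrian unknot with $\mathrm{tb}=0$ in $S^3\setminus L_1$. Hence $L_1$ is loose.

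In particular, *a link for which $S^3\setminus L_1$ is tight has $\theta_1<\pi$, and so has twisting zero.*

**Case 2: $m=0$.** These are the links in row 1. Stabilising the components of $R((-1,-1),0)$ gives links in $\zeta_0\cong\xi_{\rm st}$ with all the invariants in row 1. They have twisting zero by the observation above. By Proposition 3, they are all the links in row 1.

**Case 3: $m=1$ and $t_1\ge1$.** These are the links in rows 2 and 3 with $t_1\ge1$. If $t=(1,1)$ or $t_0=0$, the link is $R(t,1)$ or $\overline{R(t,1)}$. The exterior of $L_1$ then lies in the tight solid torus $\{\theta<\pi\}$, so $L_1$ is non-loose.

Now stabilise $L_0$ repeatedly in the two links with $t_0=0$. This leaves $L_1$ unchanged, so the resulting links have twisting zero. They realise all the remaining invariants in row 2. By Proposition 3, $L_1$ is non-loose throughout this case.

The ambient structure is tight in Case 2. It is overtwisted in Case 1 because $L_1$ is loose, and in Case 3 because $d_3=\frac12$. This completes (A) and (B). The components of a loose link are loose, so (C) follows as well.

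## 8. Loose links

Fix $t$. Consider cooriented plane fields on $S^3$ extending $\eta_t$, up to homotopy rel $N$. Each has an invariant $d_3$ and rotation numbers $r$, the latter being the winding numbers of the tangents to $K_0$ and $K_1$. By (E) and Section 4, part (D) follows once we show that $(r,d_3)$ is a bijection from these homotopy classes to
$$\{r\in\mathbb Z^2: r_i\equiv t_i+1\bmod 2\}\times(\mathbb Z+\tfrac12).$$

Trivialise $TS^3$, so that plane fields become maps to $S^2$. Two extensions $\xi,\xi'$ have a primary difference class
$$\Delta\in H^2(S^3,N)\cong\mathbb Z^2.$$
Its $i$th coordinate is the degree of the map defined by $\xi'$ and $\xi$ on two copies of a Seifert disc of $K_i$, glued along their boundary. Since $TS^2$ has Euler number $2$, we have
$$r(\xi')-r(\xi)=2\Delta.$$
In dimension three, every class $\Delta$ occurs for a given $\xi$. The possible values of $r$ therefore form one coset of $2\mathbb Z^2$. By Lemma 2, it is the coset $r_i\equiv t_i+1$.

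If $r(\xi')=r(\xi)$, then $\Delta=0$. So $\xi'$ is homotopic rel $N$ to the modification of $\xi$, in a ball off $N$, by some $n\in\pi_3(S^2)$. Every $n$ can be used, and such a modification preserves $r$. By (G), it changes $d_3$ by $\pm n$. Hence, for each admissible $r$, each value of $d_3$ is taken by exactly one homotopy class. This proves (D) and completes the proof of the theorem. ∎

## References

1. M. S. Borman, Ya. Eliashberg and E. Murphy, *Existence and classification of overtwisted contact structures in all dimensions*, Acta Math. 215 (2015), 281–361.
2. R. Chatterjee, *Links in overtwisted contact manifolds*, arXiv:2011.12217.
3. R. Chatterjee, *Non-loose Legendrian Hopf links in lens spaces*, arXiv:2510.20779.
4. R. Chatterjee, J. B. Etnyre, H. Min and A. Mukherjee, *Existence and construction of non-loose knots*, arXiv:2310.04908.
5. R. Chatterjee, H. Geiges and S. Onaran, *Legendrian Hopf links in $L(p,1)$*, arXiv:2409.02582.
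6. F. Ding and H. Geiges, *Legendrian knots and links classified by classical invariants*, Commun. Contemp. Math. 9 (2007), 135–162.
7. K. Dymara, *Legendrian knots in overtwisted contact structures*, arXiv:math/0410122.
8. Ya. Eliashberg, *Classification of overtwisted contact structures on 3-manifolds*, Invent. Math. 98 (1989), 623–637.
9. Ya. Eliashberg, *Contact 3-manifolds twenty years since J. Martinet's work*, Ann. Inst. Fourier 42 (1992), 165–192.
10. Ya. Eliashberg and M. Fraser, *Topologically trivial Legendrian knots*, J. Symplectic Geom. 7 (2009), 77–127.
11. J. B. Etnyre, *On knots in overtwisted contact structures*, Quantum Topol. 4 (2013), 229–264.
12. J. B. Etnyre and K. Honda, *Knots and contact geometry I: Torus knots and the figure eight knot*, J. Symplectic Geom. 1 (2001), 63–120.
13. J. B. Etnyre, H. Min and A. Mukherjee, *Non-loose torus knots*, arXiv:2206.14848.
14. H. Geiges, *An Introduction to Contact Topology*, Cambridge University Press, 2008.
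15. H. Geiges and S. Onaran, *Legendrian Hopf links*, Q. J. Math. 71 (2020), 1419–1459; arXiv:1907.06489.
16. E. Giroux, *Structures de contact en dimension trois et bifurcations des feuilletages de surfaces*, Invent. Math. 141 (2000), 615–689.
17. R. E. Gompf, *Handlebody construction of Stein surfaces*, Ann. of Math. 148 (1998), 619–693.
18. K. Honda, *On the classification of tight contact structures I*, Geom. Topol. 4 (2000), 309–368; erratum, Geom. Topol. 5 (2001), 925–938.
19. E. Lerman, *Contact cuts*, Israel J. Math. 124 (2001), 77–92.
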